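\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Kiz}{K{\i}zmaz}
\title[Berkovich's conjecture by counting derivations]{A short proof of Berkovich's conjecture by counting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
\Kiz{} recently proved Berkovich's conjecture that a finite nonabelian
$p$-group $P$ always has a noninner automorphism $\alpha$ of order $p$.
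We give a simpler proof which keeps his refinements: one can arrange
$[P,\alpha,\alpha,\alpha]=1$ in all cases, and $[P,\alpha,\alpha]=1$ if
$p$ is odd or $Z(P)$ is noncyclic. For odd $p$ we also recover his
theorem on hyperplanes of a maximal normal elementary abelian subgroup.
The proof applies one lower bound for the number of derivations to
several quotients of $P$. It uses no extension classes, splitting
criteria or transfer.
\end{abstract}
\maketitle

\section{Introduction}

Gasch\"utz showed in 1966 that $p$ divides $|\operatorname{Out}(P)|$
whenever $P$ is a finite nonabelian $p$-group \cite{Gas66}. Berkovich's
conjecture \cite[Problem~4.13]{Kourovka} asks for more: some noninner
automorphism should itself have order $p$. The conjecture was recently
proved by \Kiz{} \cite{Kizmaz}. In this note we give a simpler proof of
his three main theorems.

Following \cite{Kizmaz}, call an automorphism $\alpha$ of $P$
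\emph{quadratic} when $[P,\alpha,\alpha]=1$ and \emph{cubic} when
$[P,\alpha,\alpha,\alpha]=1$. The first two theorems together contain
the conjecture.

\begin{mainthm}[\Kiz]\label{odd}
If $p$ is odd and $P$ is a finite nonabelian $p$-group, then some
automorphism of $P$ of order $p$ is noninner and quadratic.
\end{mainthm}

\begin{mainthm}[\Kiz]\label{two}
If $P$ is a finite nonabelian $2$-group, then some automorphism of $P$
of order two is noninner and cubic. When $Z(P)$ is noncyclic, some
automorphism of order two is noninner and quadratic.
\end{mainthm}

Earlier work had settled the conjecture for many families, among them
groups of class two \cite{Liebeck,Abd07}, regular groups
\cite{Schmid,DS}, groups with $P/Z(P)$ powerful \cite{Abd10}, and groups
with $C_P(Z(\Phi(P)))\ne\Phi(P)$ \cite{DS}; see \cite{JS} for a survey.
A preprint of Xu \cite{Xu} also claims the general case. Some of its
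steps are questioned in \cite{Kizmaz}, and it has since been revised.
We do not rely on it.

The third theorem locates the automorphism when $p$ is odd. For an
abelian normal subgroup $A$ of $P$, let $D_A(P)$ be the group of
automorphisms acting trivially on $A$ and on $P/A$. Its elements are
quadratic. If $A$ is elementary abelian, they have order dividing $p$,
and $A$ is called \emph{saturated} when $D_A(P)\le\Inn(P)$. An
unsaturated subgroup thus gives a noninner quadratic automorphism of
order $p$.

\begin{mainthm}[\Kiz]\label{flag}
Suppose that $p$ is odd and that the finite $p$-group $P$ has a
saturated maximal normal elementary abelian subgroup $E\ne P$. Then
$V=\Omega_1(Z(P))$ is a proper subgroup of $E$. For each $P$-invariant
hyperplane $F$ of $E$, the group $D_F(P)$ contains a noninner element
of order $p$ which acts on $E$ as $1+s$, where $s$ has kernel $F$ and
maps $E$ onto a line in $V$.
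\end{mainthm}

We keep the setting of \cite{Kizmaz}: a saturated $E$, the subgroup $Y$
of elements which induce $D_E(P)$, and the power map on $Y$. The
counting bound (Lemma~\ref{count}) and its first consequences
(Proposition~\ref{structure}(i),(ii) and Corollary~\ref{outer}) are
also taken from there. So are three devices: a normal subgroup of order
$p^2$ in $P/E$, composition with an inverting element, and correction
by a derivation into a cyclic group of order four. Everything we need
from \cite{Kizmaz} is proved again below. The simplification lies in
the following four steps.

\begin{enumerate}
\item The map $s$ has to be extended to a derivation on $P$. In
\cite[Sections~2--4]{Kizmaz} this is done with an extension theorem for
derivations and a splitting criterion. We apply the counting bound to
$P/F$ instead. This group has too many derivations into $E$ for $s$ to
be missed (Proposition~\ref{structure}(iii)).
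\item The transfer argument of \cite[Lemma~4.3]{Kizmaz} is replaced by
the observation that a certain centralizer $C_Y(t)$ is normal in $P$.
Proposition~\ref{hyperplane} then produces the quadratic automorphisms
for all primes, whether or not $C_P(E)=E$.
\item If $Y$ is nonabelian, two more applications of the bound give a
self-centralizing normal subgroup which is inverted by an element of
$P$, and a lemma of Gasch\"utz finishes this case
(Section~\ref{sec:nonabelian}). This replaces the rank estimates and
the obstruction in $H^2$ of \cite[Section~6]{Kizmaz}.
\item If $P/E$ is dihedral, semidihedral or generalized quaternion, a
centralizer of order four shows that $E$ is always a single Jordan
block (Section~\ref{sec:abelian}). The three families are therefore
treated together, and the three cases of \cite[Lemma~7.5]{Kizmaz} are
not needed.
\end{enumerate}

For Theorem~\ref{odd} alone, even the first step can be avoided. When
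$E$ is saturated, the map $g\mapsto g[g,t,\dots,t]$, with $p-1$ copies
of a suitable element $t$, is the required automorphism
(Remark~\ref{formula}).

The idea of comparing the derivations of a group with those of a
central extension also occurs in \cite[Section~4]{Xu} and in Mak's work
on automorphism towers \cite[Lemma~3.7]{Mak}. Mak gives another proof of
the counting bound and of freeness in the case of equality, and credits
these also to Gong, Chen, Wu and Cosme-Ll\'opez
\cite[Section~3.2]{Mak}.

\section{Counting derivations}\label{sec:count}

Groups and modules are finite, and groups act on the right. Our
commutator is $[x,g]=x^{-1}x^g$. An abelian normal subgroup is written
additively when we regard it as a module, so that $e(g-1)=[e,g]$.

For an $L$-module $M$, let $\Der(L,M)$ be the group of maps
$d:L\to M$ with $d(gh)=d(g)^h+d(h)$. Suppose that $N\trianglelefteq L$
acts trivially on $M$. Applying $d$ to $xg=gx^g$ for $x\in N$ shows
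that the homomorphism $d|_N$ is $L$-equivariant. We identify
$\Der(L/N,M)$ with the group of derivations vanishing on $N$.

If $A$ is an abelian normal subgroup of $P$ and $d\in\Der(P,A)$, then
$\alpha_d:g\mapsto g\,d(g)$ is an endomorphism of $P$. The map
$d\mapsto\alpha_d$ is an isomorphism from $\Der(P/A,A)$ onto $D_A(P)$,
and the principal derivations correspond to the conjugations by
elements of $A$.

We call a $p$-element $x$ \emph{free on} an $\F\langle x\rangle$-module
$M$ if all its Jordan blocks on $M$ have size $p$. When $x$ has order
$p$, this is equivalent to the vanishing of
$H^1(\langle x\rangle,M)=\ker(x-1)^{p-1}/M(x-1)$.

The next lemma is extracted from
\cite[Lemma~2.1 and Proposition~3.4]{Kizmaz}.

\begin{lemma}\label{count}
Let $L$ be a $p$-group and $M\ne0$ an $\F L$-module with
$K=C_L(M)\ne1$. Then $|\Der(L,M)|\ge|M|$. If equality holds, then $K$
is cyclic and every element of order $p$ in $L\setminus K$ is free
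on $M$.
\end{lemma}
\begin{proof}
For $H\le L$ and an $\F H$-module $X$, put
\[
 \chi_H(X)=\dim\Der(H,X)-\dim X=\dim H^1(H,X)-\dim H^0(H,X).
\]
Shapiro's lemma \cite[III.5--6]{Brown} gives
$\chi_H(M)=\chi_L(M\otimes\F[H\backslash L])$. The permutation module
$\F[H\backslash L]$ has only trivial composition factors, so the tensor
product is filtered by $|L:H|$ copies of $M$. As $\Der(L,-)$ is left
exact, it follows that
\[
 \chi_H(M)\le|L:H|\,\chi_L(M).
\]
If $|K:\Phi(K)|=p^r$, then $\chi_K(M)=(r-1)\dim M$. Hence
$\chi_L(M)\ge0$, and equality forces $r=1$.

Suppose that $\chi_L(M)=0$, and let $x\in L\setminus K$ and
$u\in K\cap Z(L)$ have order $p$. For
$H=\langle x\rangle\times\langle u\rangle$ we have
$\Der(H,M)\cong\Der(\langle x\rangle,M)\oplus\Hom(\langle u\rangle,C_M(x))$.
Therefore $\dim H^1(\langle x\rangle,M)=\chi_H(M)\le0$, and $x$ is free
on $M$.
\end{proof}

Our other tool is a lemma of Gasch\"utz \cite{Gas65}; see also Uchida
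\cite{Uchida}. We recall the standard proof.

\begin{lemma}\label{gaschutz}
Let the $p$-group $L$ act on an abelian $p$-group $M$. If
$H^1(L,M)=0$, then $H^1(H,M)=0$ for all $H\le L$.
\end{lemma}
\begin{proof}
By induction we may take $|L:H|=p$. In the exact sequence
\[
 0\to H^1(L/H,M^H)\to H^1(L,M)\to H^1(H,M)^{L/H}\to H^2(L/H,M^H),
\]
the two cohomology groups of the cyclic group $L/H$ have the same
order, so both vanish. Thus $L/H$ fixes no nonzero element of the
$p$-group $H^1(H,M)$, which must be zero.
\end{proof}

\section{The centralizer of a saturated subgroup}\label{sec:centralizer}

From now on, $P$ is a $p$-group and $E\ne P$ is a saturated maximal
normal elementary abelian subgroup. We put $n=\dim E$ and use the
notation of \cite{Kizmaz}:
\[
 G=P/E,\quad Z=Z(P),\quad V=\Omega_1(Z),\quad D=C_P(E),\quad
 Y/E=(D/E)\cap Z(G).
\]
All subgroups between $E$ and $Y$ are normal in $P$, and $Y>E$ whenever
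$D>E$. By maximality, $E$ contains every element of order $p$ in $Y$.
In particular $C_E(P)=E\cap Z=V$. The inner automorphisms in $D_E(P)$
are those induced by $Y$, so saturation gives an isomorphism
\begin{equation}\label{sat}
 Y/Z\longrightarrow\Der(G,E),\qquad yZ\longmapsto(g\mapsto[g,y]).
\end{equation}
Thus $Y/Z$ is elementary abelian, and $Y'\le E\cap Z=V$.

\begin{lemma}\label{cyclic}
Let $E\le N\le Y$ with $N\ne D$, and put $C=C_Y(N)$. Suppose that $p$
is odd or that $C$ is abelian. Then $|\Der(P/N,E)|=|E|$, the group
$D/N$ is cyclic, and $y\mapsto y^p$ induces an isomorphism $C/E\to Z$.
\end{lemma}
\begin{proof}
We have $(xy)^p=x^py^p[y,x]^{p(p-1)/2}$ in $Y$. Under either
hypothesis, $y\mapsto y^p$ is therefore a homomorphism $C\to Z$, and
its kernel is $E$. By \eqref{sat},
\[
 |\Der(P/N,E)|=|C:Z|\le|E|,
\]
with equality only if this homomorphism is onto. Now apply
Lemma~\ref{count} to $P/N$, which acts on $E$ with kernel $D/N\ne1$.
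\end{proof}

\begin{proposition}\label{structure}
Suppose that $p$ is odd or that $Y$ is abelian.
\begin{enumerate}
\item[\textup{(i)}] The group $D$ is abelian. If $D>E$, then $D/E$ and
$Z\cong Y/E$ are cyclic, $|Y:Z|=|E|$, and $G$ is not cyclic.
\item[\textup{(ii)}] Every $w\in P\setminus D$ with $w^p\in EZ$ is
free on $E$.
\item[\textup{(iii)}] If $F\ge V$ is a $P$-invariant hyperplane of $E$,
then every linear map $E\to V$ vanishing on $F$ extends to a derivation
$P\to E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Restriction to $E$ maps $\Der(P/F,E)$ into
$\Hom_P(E/F,E)=\Hom(E/F,V)$, with kernel $\Der(G,E)$. So (iii) will
follow from
\begin{equation}\label{enough}
 |\Der(P/F,E)|\ge|V|\,|\Der(G,E)|.
\end{equation}

Suppose that $D=E$. Then $Y=E$ and $Z=V$, so $H^1(G,E)=0$ by
\eqref{sat}, and Lemma~\ref{gaschutz} gives (ii). The right side of
\eqref{enough} is $|E|$. Since $E/F$ acts trivially on $E$,
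Lemma~\ref{count} gives \eqref{enough}.

Suppose that $D>E$, and apply Lemma~\ref{cyclic} with $N=E$. It shows
that $D/E$ is cyclic, whence $D$ is abelian, that $Y/E\cong Y^p=Z$, and
that $|Y:Z|=|\Der(G,E)|=|E|$. If $P=E\langle a\rangle$ for some $a$,
then $Y=E(Y\cap\langle a\rangle)=EZ$ and $|Y:Z|=|E:V|<|E|$, a
contradiction. This proves (i).

For (ii), choose $y\in Y$ with $y^pE=w^pE$. As $yE$ is central in $G$,
the element $wy^{-1}E$ has order $p$. It lies outside $D/E$ and acts on
$E$ as $w$ does, so the equality case of Lemma~\ref{count} applies.

Finally, take $y\in Y\setminus E$ with $y^p\in E$. Then
$y^p\in V\le F$, so $\langle yF\rangle$ and $E/F$ are distinct
subgroups of order $p$ in $D/F$. Thus $P/F$ acts on $E$ with noncyclic
kernel, and Lemma~\ref{count} gives $|\Der(P/F,E)|\ge p|E|$. This is
\eqref{enough}, because $|V|=p$.
\end{proof}

\begin{corollary}\label{outer}
Suppose that $p$ is odd, or that $Y$ is abelian and $n\ge3$. If an
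automorphism $\alpha$ of $P$ of order $p$ normalizes $E$ and
$\dim[E,\alpha]=1$, then $\alpha$ is noninner.
\end{corollary}
\begin{proof}
If $\alpha$ is conjugation by $w$, then $w\notin D$ and $w^p\in Z$. So
$w$ is free on $E$, and $\dim[E,w]=n(p-1)/p$. This equals $1$ only for
$p=n=2$.
\end{proof}

\section{Quadratic automorphisms}\label{sec:quadratic}

Throughout this section, $p$ is odd or $Y$ is abelian. By
Proposition~\ref{structure}(i), $Y$ is abelian in both cases. We use
the classical fact that a noncyclic $p$-group with no normal subgroup
$C_p\times C_p$ is a nonabelian dihedral, semidihedral or generalized
quaternion $2$-group \cite[Theorem~5.4.10(i)]{Gor}.

\begin{lemma}\label{element}
There is an element $t$ with
\begin{equation}\label{t}
 t\in P\setminus D,\qquad t^p\in E,\qquad [P,t]\le Y,
\end{equation}
unless $p=2$, $D>E$, and $G$ is a nonabelian dihedral, semidihedral or
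generalized quaternion group.
\end{lemma}
\begin{proof}
If $D=E$, let $tE$ be central of order $p$ in $G$. If $D>E$, then $G$
is noncyclic, so we may suppose that it has a normal subgroup
$A\cong C_p\times C_p$. As $D/E$ is cyclic, the normal subgroup
$U=A\cap(D/E)$ has order at most $p$, and hence lies in $Y/E$. Take
$tE\in A\setminus U$ to be central in $G$ modulo $U$.
\end{proof}

\begin{proposition}\label{hyperplane}
Let $t$ satisfy \eqref{t}, let $V_0$ be a line in $V$, and put
\[
 E_0=\{e\in E:e(t-1)\in V_0\}.
\]
For each $P$-invariant hyperplane $F\ge E_0$ of $E$, there is
$\alpha\in D_F(P)$ with $[E,\alpha]=V_0$.
\end{proposition}
\begin{proof}
A derivation $d:P\to E$ satisfies $d(t^p)=d(t)(t-1)^{p-1}$, and $t$ is
free on $E$ by Proposition~\ref{structure}(ii). So if $d(t^p)=0$, then
$d(t)\in E(t-1)$, and we can make $d(t)=0$ by subtracting a principal
derivation. We use this twice.

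Applied to the derivations in \eqref{sat}, it gives $Y=EC_Y(t)$. The
conjugates of $t$ lie in $tY$ and $Y$ is abelian, so $C_Y(t)$ is normal
in $P$. Hence $[C_Y(t),P]\le C_E(t)\le F$. Since also $[E,P]\le F$, we
obtain $[Y,P]\le F$.

Next, $V\le C_E(t)\le F$, so Proposition~\ref{structure}(iii) provides
a derivation $\delta:P\to E$ with $\delta(F)=0$ and $\delta(E)=V_0$. As
$t^p\in C_E(t)\le F$, we may arrange that $\delta(t)=0$ without
changing $\delta|_E$. The equivariant homomorphism $\delta|_Y$ vanishes
on $[Y,P]$, so $\delta(Y)\le V$. In fact $\delta(Y)=V_0$, because
either $Y=E$ or $V=V_0$. Applying $\delta$ to $tg=gt[t,g]$ gives
\[
 \delta(g)(1-t)=\delta([t,g])\in V_0\qquad(g\in P).
\]
Thus $\delta$ takes its values in $E_0\le F$, and $\alpha=\alpha_\delta$
lies in $D_F(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
Take $t$ from Lemma~\ref{element}, and let $V_0$ and $E_0$ be as above.
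Since $P$ is a $p$-group, $E$ has $P$-invariant hyperplanes; let $F$ be
any one of them. As $t$ is free on $E$ and $p\ge3$,
\[
 V\le E_0\le\ker(t-1)^2=E(t-1)^{p-2}\le[E,P]\le F<E.
\]
The automorphism given by Proposition~\ref{hyperplane} has order $p$
and acts on $E$ as required. It is noninner by Corollary~\ref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
A maximal normal elementary abelian subgroup of $P$ is either
unsaturated or, by Theorem~\ref{flag}, has an unsaturated hyperplane.
\end{proof}

\begin{remark}\label{formula}
For odd $p$ and $t$ as in \eqref{t}, the map
\[
 \alpha(g)=g\,[g,\underbrace{t,\dots,t}_{p-1}]
\]
is a noninner quadratic automorphism of order $p$. Indeed,
$g\mapsto[g,t]$ is a derivation $P\to Y$. Its restriction $\rho$ to $Y$
is an equivariant endomorphism, with image $E(t-1)$ because
$Y=EC_Y(t)$. So $d(g)=\rho^{p-2}([g,t])$ defines a derivation into the
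normal subgroup $A=E(t-1)^{p-2}$. It acts on $E$ as $(t-1)^{p-1}$, and
hence vanishes on $A$. Thus $\alpha=\alpha_d\in D_A(P)$. On $E$ we have
$\alpha\ne1$ and $(\alpha-1)^2=0$, so $\alpha$ is noninner by
Proposition~\ref{structure}(ii).
\end{remark}

\section{Two-groups with $Y$ nonabelian}\label{sec:nonabelian}

In the last two sections $p=2$. The first lemma does not involve $E$.

\begin{lemma}\label{invert}
Suppose that $B=C_P(B)$ is a normal subgroup of exponent four and that
some $x\in P$ inverts every element of $B$. Then $P$ has a noninner
cubic automorphism of order two.
\end{lemma}
\begin{proof}
Both $x^2$ and $[P,x]$ centralize $B$, so $xB$ is a central involution
of $P/B$. Since $H^1(\langle xB\rangle,B)\cong B/B^2$ is nontrivial,
Lemma~\ref{gaschutz} gives a nonprincipal derivation $d:P/B\to B$. As
$C_P(B)=B$, the automorphism $\alpha_d$ is noninner. Hence so is
$\beta:g\mapsto\alpha_d(g)^x$, which inverts $B$ and acts trivially on
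$P/B$. If $\beta(g)=gb$ with $b\in B$, then $\beta^2(g)=gbb^{-1}=g$.
Finally, $[P,\beta]\le B$, $[B,\beta]=B^2$ and $[B^2,\beta]=1$.
\end{proof}

\begin{proposition}\label{nonabelian}
If $Y$ is nonabelian, then $|Z|=2$ and $P$ has a noninner cubic
automorphism of order two.
\end{proposition}
\begin{proof}
Let $y\in Y\setminus Z(Y)$, and let $B=C_Y(B)$ be a maximal abelian
subgroup of $Y$ containing $y$. It contains $EZ$. By Lemma~\ref{cyclic}
with $N=B$, the group $D/B$ is cyclic and $B^2=Z$. As $Y^2\le Z$, it
follows that $|Y:B|=2$, and so $C_Y(y)=B$. Lemma~\ref{cyclic} therefore
applies to $N=E\langle y\rangle$ as well, and $Y/N$ is cyclic. Its
subgroup $B/N$ of index two consists of squares, so
$B=EZ\langle y\rangle$. Hence $Z=B^2=Z^2\langle y^2\rangle$, that is,
\[
 Z=\langle y^2\rangle\qquad\text{for every }y\in Y\setminus Z(Y).
\]

Fix such $y$ and $B$, and let $x\in Y\setminus B$. None of $x$, $y$,
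$xy$ is central in $Y$. So $[y,x]=(xy)^2x^{-2}y^{-2}$ is a product of
three generators of the cyclic $2$-group $Z$, and is itself a
generator. Since $Y'\le V$, we get $|Z|=2$ and $[y,x]=y^2$. Thus
$B=E\langle y\rangle$ has exponent four and is inverted by $x$. The
subgroup $C_P(B)/B$ of the cyclic group $D/B$ meets $Y/B\ne1$
trivially, so $C_P(B)=B$. Now Lemma~\ref{invert} applies.
\end{proof}

\section{Two-groups with $Y$ abelian}\label{sec:abelian}

\begin{lemma}\label{index}
If $|P:H|=2$, then $|C_Y(H):Z|\le|V|$.
\end{lemma}
\begin{proof}
Fix $h\in P\setminus H$. For $y\in C_Y(H)$, the element $[y,h]\in E$ is
centralized by $H$ and inverted by $h$, so it lies in $V$. The
homomorphism $y\mapsto[y,h]$ from $C_Y(H)$ to $V$ has kernel $Z$.
\end{proof}

We can now treat the exception in Lemma~\ref{element}. The power
computation and the final correction in the next proof are adapted
from \cite[Propositions~7.7 and~7.8]{Kizmaz}.

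\begin{proposition}\label{maxclass}
Suppose that $Y$ is abelian, $D>E$ and $n\ge3$, and that $G$ is a
nonabelian dihedral, semidihedral or generalized quaternion group. Then
$P$ has a noninner cubic automorphism of order two.
\end{proposition}
\begin{proof}
Write $|G|=4k$, choose $a\in P$ with $aE$ of order $2k$, and put
$b=a^k$ and $H=E\langle a\rangle$. Fix $h\in P\setminus H$. As
$Z(G)=\langle bE\rangle$ has order two, we have $Y=E\langle b\rangle$.
So $P/Y=G/Z(G)$ is dihedral: $aY$ has order $k$ and is inverted by the
involution $hY$. Also $Z\cong Y/E$ has order two, so
$Z=V=\langle b^2\rangle$.

By Lemma~\ref{index}, the normal subgroup $C_Y(a)=C_Y(H)$ has order at
most four, so it equals $\langle b\rangle$. It follows that
$b^h=b^{-1}$ and $C_E(a)=V$. Thus $\sigma=a-1$ acts on $E$ as a single
nilpotent Jordan block. Since $\sigma^k=b-1=0$, we have $3\le n\le k$,
and $4$ divides $k$. The subspace $F=E\sigma=[E,H]$ is a $P$-invariant
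hyperplane, and $V\le\ker\sigma^2\le F$. Let $s:E\to V$ be the linear
map whose kernel is $F$.

We claim that $s$ extends to a derivation $\delta:P\to E$ with
$\delta(b)=0$. If $n<k$, any extension given by
Proposition~\ref{structure}(iii) will do, since
$\delta(b)=\delta(a)\sigma^{k-1}$. Suppose that $n=k$. Write
$a^h=a^je$ with $e\in E$ and $j\equiv-1\pmod k$. Taking $k$th powers
gives $b^{-1}=b^{-1}\cdot(e\sigma^{k-1})$, so
$e\in\ker\sigma^{k-1}=E\sigma=E(a^j-1)$. Hence $a^h$ is conjugate to
$a^j$ under $E$, and $P=ER$ for $R=N_P(\langle a\rangle)$. Moreover
$(E\cap R)\sigma\le E\cap\langle a\rangle=V$, so
$E\cap R\le\ker\sigma^2\le F$. Thus $FR$ has index two in $P$ and meets
$E$ in $F$. The homomorphism $\delta:P\to V$ with kernel $FR$ proves
the claim.

We now write $Y$ multiplicatively. The map $\theta=s\circ\delta$ is a
homomorphism $P\to V$ which is trivial on $Y$. Since $4$ divides $k$,
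and $a$ centralizes $b$ while $h$ inverts it, the two maps
\[
 h^ia^jY\longmapsto b^i,\qquad h^ia^jY\longmapsto b^j
 \qquad(i\in\{0,1\},\ j\in\mathbb Z/k\mathbb Z)
\]
are derivations from $P/Y$ to $\langle b\rangle$. Their pointwise
squares generate $\Hom(P/Y,V)$. So there is
$f\in\Der(P/Y,\langle b\rangle)$ with $f(g)^2=\theta(g)$ for all $g$.
The pointwise product $\delta f$ is a derivation into the abelian group
$Y$, so $\beta(g)=g\,\delta(g)f(g)$ defines an endomorphism of $P$. It
fixes $b$ and sends $e\in E$ to $e\,s(e)$. Therefore
\[
 \beta^2(g)=g\,\delta(g)f(g)\cdot\delta(g)\theta(g)\cdot f(g)
 =g\,\theta(g)f(g)^2=g.
\]
We have $[P,\beta]\le Y$, $[Y,\beta]=[E,\beta]=V$ and $[V,\beta]=1$. So
$\beta$ is a cubic automorphism of order two, and it is noninner by
Corollary~\ref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
An unsaturated subgroup gives both assertions, so we may work in the
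setting of Section~\ref{sec:centralizer}. In each case below, either
the automorphism obtained is quadratic or $Z$ is cyclic. By
Proposition~\ref{nonabelian}, we may suppose that $Y$ is abelian. Then
$D$ is abelian, so $D<P$.

If $n\le2$, this forces $n=2$ and $|P:D|=2$. Were $D>E$,
Proposition~\ref{structure}(i) and Lemma~\ref{index} with $H=D$ would
give $4=|Y:Z|\le|V|=2$. So $|P|=8$, the center is cyclic, and
Lemma~\ref{invert} applies to a cyclic subgroup of order four.

Let $n\ge3$. If no element satisfies \eqref{t}, then
Proposition~\ref{maxclass} applies by Lemma~\ref{element}, and $Z$ is
cyclic because $D>E$. Otherwise take $t$, $V_0$ and $E_0$ as in
Proposition~\ref{hyperplane}. The subspace $E_0$ is $P$-invariant since
$[P,t]\le D$, and it is proper since $t-1$ has rank $n/2>1$ on $E$. It
therefore lies in a $P$-invariant hyperplane.
Proposition~\ref{hyperplane} and Corollary~\ref{outer} now give a
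noninner quadratic automorphism of order two.
\end{proof}

\end{document}
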